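\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathcal{S}_2}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Level sets of co-Lipschitz mappings]{A short proof of the structure theorem for level sets of co-Lipschitz uniformly continuous mappings from $\bbR^2$ to $\bbR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randrianantoanina proved that if $f:\bbR^2\to\bbR$ is co-Lipschitz and uniformly continuous, then for some $n$, bounded in terms of the moduli of $f$, every level set of $f$ is a finite forest with $2n$ mutually diverging rays attached, and all but at most $n-1$ level sets consist of $n$ disjoint topological lines. We give a short proof of the whole theorem, using only textbook topology.

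The graph structure comes from one lemma: two points of a level set that are accessible from the same component above the level, and from the same component below it, are joined by an arc whose interior is open in the level set. The exceptional levels are counted by the jumps of one monotone function.
\end{abstract}

\maketitle

\section{Introduction}

A mapping $f:\bbR^2\to\bbR$ is {\it co-Lipschitz with constant $c>0$} and {\it uniformly continuous with modulus $\Omega$} if
\begin{equation}\label{def}
B(f(x),cr)\subset f(B(x,r))\subset B(f(x),\Omega(r))
\qquad(x\in\bbR^2,\ r>0).
\end{equation}
Here the balls are open, and $\Omega:\bbR_+\to\bbR_+$ tends to $0$ at $0$. When $\Omega$ is linear, one speaks of a {\it Lipschitz quotient mapping} \cite{BJLPS}.

Johnson, Lindenstrauss, Preiss and Schechtman \cite[Section~5]{JLPS} showed that for a Lipschitz quotient mapping $f:\bbR^2\to\bbR$ the sets $f^{-1}(t)$ and $\bbR^2\setminus f^{-1}(t)$ have boundedly many components. They asked whether the two numbers of components are constant outside a finite set of levels $t$. Randrianantoanina \cite[Theorem~5.1]{R} proved that this is so for every $f$ satisfying \eqref{def}, and she described all the level sets. Her result is Theorem~\ref{main} below, and our purpose is to give a simpler proof of it.

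The proof in \cite{R}, the only one known to us, has four stages. The components of a level set are counted by the Phragm\'en--Brouwer theorem. Hereditary local connectedness is proved by excluding continua of convergence. The graph structure is derived from results on dendrites, end points and ends. Finally, the exceptional levels are counted by an induction that follows the ends of the boundaries of all complementary components.

We replace the first three stages by Lemma~\ref{arc} and a pigeonhole argument. Through every point of $f^{-1}(t)$ there is a curve that passes from a component of $\{f<t\}$ to a component of $\{f>t\}$. We call this pair of components the type of the point. There are finitely many types, and the lemma says that between two points of the same type the level set is just an arc. It follows that the level set is a finite graph, with no prior knowledge of its local connectedness or of the number of its components. In place of the induction we observe that the number of components of $\{f>t\}$ is nondecreasing in $t$, lies between $1$ and $n$, and jumps at every level that has a branch point (Lemma~\ref{jump}).

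Several ingredients come from earlier work, and we prove them here in the form we need. Lemma~\ref{lift} is a case of \cite[Lemma~4.4]{BJLPS}, and Proposition~\ref{regions} is an explicit case of \cite[Proposition~5.1]{JLPS}. Lemma~\ref{far} uses the bottleneck argument of \cite[Lemma~5.3]{JLPS} and \cite[Lemma~3.3]{R}. The use of Euler's formula and the comparison of rays of two levels follow \cite[Proposition~5.4 and Lemma~5.12(a)]{R}. Lemma~\ref{arc} is modelled on Schoenflies' converse of the Jordan curve theorem, which recognizes a curve by its accessibility from both sides. The closest precedent for Proposition~\ref{graph} is the work of Elekes \cite[Section~3]{E} on differentiable functions with nonvanishing gradient. He also divides a level set according to pairs of complementary components, but he first proves local connectedness. Alternation of signs at a vertex and the counting of saddles are classical ideas of Morse--Rad\'o theory; see \cite{HMW}.

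We write $|\cdot|$ and $d$ for the Euclidean norm and distance, $\Sph=\bbR^2\cup\{\infty\}$ for the sphere, and $\#c(W)$ for the number of components of $W$. We use the Jordan--Schoenflies theorem freely: a simple closed curve in $\Sph$ has two complementary components, and the closure of each is a closed topological disc bounded by the curve. The other classical facts we need are recalled in Theorems~\ref{classical} and \ref{tame}.

\section{The complement of a level set has finitely many components}

From now on $f$ satisfies \eqref{def} and $\Lambda=\Omega(1)/c$. Replacing $f$ by $f/c$, we assume that $c=1$. Dividing the segment $[x,y]$ into $\lfloor|x-y|\rfloor+1$ equal parts gives
\begin{equation}\label{coarse}
|f(x)-f(y)|\le\Lambda(|x-y|+1)\qquad(x,y\in\bbR^2).
\end{equation}

Put $L_t=f^{-1}(t)$. The components of $\bbR^2\setminus L_t$ are the {\it regions} of level $t$. A region is {\it upper} if $f>t$ on it, and {\it lower} if $f<t$ on it.

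\begin{lemma}\label{lift}
For every $x\in\bbR^2$ there is a $1$-Lipschitz curve $\gamma_x:\bbR\to\bbR^2$ with $\gamma_x(0)=x$ and $f(\gamma_x(s))=f(x)+s$ for all $s$.
\end{lemma}

\begin{proof}
By \eqref{def}, $d(y,L_t)\le|f(y)-t|$ for all $y$ and $t$, and this distance is attained. So for each $k\ge1$ we can choose, starting from $x_0=x$, points $x_j$ ($j\in\bbZ$) with $f(x_j)=f(x)+j/k$ and $|x_{j+1}-x_j|\le1/k$. The piecewise linear curve with value $x_j$ at $j/k$ is $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, a subsequence of these curves converges locally uniformly as $k\to\infty$. Since $f$ is continuous, the limit is as required.
\end{proof}

We fix one such curve $\gamma_x$ for each $x$. It is injective, meets every level set exactly once, and tends to $\infty$ in both directions. In particular, $f$ is unbounded above on every upper region, and
\begin{equation}\label{signs}
f-t\ \text{ takes both signs in every neighborhood of each point of }\ L_t\cup\{\infty\}.
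\end{equation}

\begin{cor}\label{exit}
Let $G\subset\bbR^2$ be bounded and open, $x\in G$ and $t\in\bbR$. Then there is $y\in\Bd(G)$ with
$$|f(y)-t|\ge|y-x|>0.$$
If $x\notin L_t$, then $y$ can be taken in the region containing $x$. Moreover, all regions are unbounded, and $L_t$ contains no simple closed curve.
\end{cor}

\begin{proof}
Follow $\gamma_x$, forwards if $f(x)\ge t$ and backwards otherwise, to a point $y=\gamma_x(s)\in\Bd(G)$. Along the way $|f-t|$ increases, and $|f(y)-t|\ge|s|\ge|y-x|$. This gives the first two assertions. Hence no nonempty bounded open set has its boundary in $L_t$, which gives the last one.
\end{proof}

\begin{prop}\label{regions}
Every level has at most $\pi\Lambda$ regions.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_m$, $m\ge2$, lie in different regions of level $t$, and let $R>\max_i|x_i|$. By Corollary~\ref{exit}, the region of $x_i$ contains a point $y_i$ with $|y_i|=R$ and $|f(y_i)-t|\ge R-|x_i|$. For some $i\ne j$ we have $|y_i-y_j|\le2\pi R/m$. The segment $[y_i,y_j]$ meets $L_t$, so \eqref{coarse} gives
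$$2R-|x_i|-|x_j|\le|f(y_i)-t|+|f(y_j)-t|\le\Lambda\Big(\frac{2\pi R}{m}+2\Big).$$
Divide by $2R$ and let $R\to\infty$.
\end{proof}

\section{Arcs in level sets}

This section contains the main step of the proof. We first recall three standard facts; see \cite{K,W}. Part (b) is a form of the $\theta$-curve theorem, and part (c) is \cite[III.(6.2)]{W}.

\begin{theorem}\label{classical}
\begin{itemize}
\item[(a)] If $x,y$ lie in different components of a compact metric space, then the space is the disjoint union of two compact sets, one containing $x$ and the other containing $y$.
\item[(b)] Let $\sigma$ be an arc in a closed disc $D$ that meets $\Bd(D)$ exactly in its two end points. Then the two components of $\Bd(D)\setminus\sigma$ lie in different components of $D\setminus\sigma$.
\item[(c)] Let $x\ne y$ be points of a compact connected metric space $A$. If $A\setminus\{z\}$ is disconnected for every $z\in A\setminus\{x,y\}$, then $A$ is an arc from $x$ to $y$.
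\end{itemize}
\end{theorem}

\begin{defn}
The {\it type} of a point $x\in L_t$ is the pair $(U,V)$, where $U$ is the upper region containing $\gamma_x((0,\infty))$ and $V$ is the lower region containing $\gamma_x((-\infty,0))$.
\end{defn}

\begin{lemma}\label{arc}
Any two distinct points $x,y\in L_t$ of the same type are the end points of an arc $A\subset L_t$ such that $A\setminus\{x,y\}$ is open in $L_t$.
\end{lemma}

\begin{proof}
Let $(U,V)$ be the common type. The sets $U\cup\{x,y\}$ and $V\cup\{x,y\}$ are path connected, so they contain arcs $\alpha$ and $\beta$, respectively, from $x$ to $y$. The simple closed curve $\alpha\cup\beta$ bounds a closed topological disc $D\subset\bbR^2$. Put
$$A=L_t\cap D.$$
Then $A$ is compact, and $A\setminus\{x,y\}=L_t\cap\Int(D)$ is open in $L_t$.

We claim that $x$ and $y$ lie in one component $C$ of $A$. Otherwise $A$ is the disjoint union of compact sets $A_x\ni x$ and $A_y\ni y$, and the continuous complex function
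$$\Phi(z)=d(z,A_x)-d(z,A_y)+i\,(f(z)-t)$$
has no zero in $D$. Now $\Phi(x)<0<\Phi(y)$, and $\Phi$ maps $\alpha$ into the closed upper half-plane and $\beta$ into the closed lower half-plane. So $\Phi$ winds once around $0$ along $\Bd(D)$. This is impossible for a function without zeros in the disc, and the claim follows.

Let $z\in A\setminus\{x,y\}$. Follow $\gamma_z$ in each direction until it first meets $\Bd(D)$. This gives an arc $\sigma\subset D$ with $\sigma\cap A=\{z\}$. By the sign of $f-t$, one end point of $\sigma$ is in $\alpha\setminus\{x,y\}$ and the other is in $\beta\setminus\{x,y\}$. By Theorem~\ref{classical}(b), $\sigma$ separates $x$ from $y$ in $D$. Thus every connected subset of $A$ containing $x$ and $y$ contains $z$. It follows that $z\in C$ and that $A\setminus\{z\}$ is disconnected. As $z$ was arbitrary, $A=C$ is connected, and Theorem~\ref{classical}(c) applies.
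\end{proof}

\section{Graph structure of level sets}

A {\it finite graph} in $\Sph$ is the disjoint union of a finite set of vertices and finitely many edges. Each edge is the image of an embedding of $\bbR$ that converges to a vertex at $+\infty$ and at $-\infty$. Loops and multiple edges are allowed, and points of edges have degree $2$.

A standard consequence of the Schoenflies theorem is that a finite plane graph without isolated points can be made polygonal by a homeomorphism of the plane \cite[Chapter~10]{Mo}. We use this through the following two familiar facts.

\begin{theorem}\label{tame}
Let $\Gamma\subset\Sph$ be a finite graph.
\begin{itemize}
\item[(a)] Every $v\in\Gamma$ has a neighborhood $N$, containing no vertex other than possibly $v$, which in a suitable chart is a closed disc with center $v$ meeting $\Gamma$ exactly in $v$ and $\deg v$ radii.
\item[(b)] (Euler's formula) If $\Gamma$ is connected and has $a$ vertices and $b$ edges, then $\#c(\Sph\setminus\Gamma)=2-a+b$.
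\end{itemize}
\end{theorem}

We call the components of $N\setminus\Gamma$ the {\it sectors} at $v$.

\begin{prop}\label{graph}
For every $t$, the set $\Gamma_t=L_t\cup\{\infty\}$ is a finite graph. All its points have positive even degree, and the sign of $f-t$ alternates on the sectors around each point.
\end{prop}

\begin{proof}
Let $O$ be the set of points of $L_t$ that have an open neighborhood in $L_t$ homeomorphic to $\bbR$, and let $S=L_t\setminus O$. The components of $O$, which we call edges, are open in $L_t$. They are connected one-dimensional manifolds, and by Corollary~\ref{exit} none is a circle. So each is homeomorphic to $\bbR$.

By Proposition~\ref{regions} there are finitely many types. By Lemma~\ref{arc}, points of $O$ of the same type lie on the same edge, so there are finitely many edges. If $x,y\in S$ are distinct and of the same type, and $A$ is the arc given by Lemma~\ref{arc}, then $A\setminus\{x,y\}=A\cap O$ is connected, open and closed in $O$. Hence it is an edge. Three points of $S$ of the same type would thus be joined in pairs by three different edges, forming a simple closed curve in $L_t$. Therefore $S$ is finite.

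Let $h$ be a homeomorphism of $\bbR$ onto an edge. Taking closures in $\Sph$, the set $\bigcap_{r}\overline{h([r,\infty))}$ is a nonempty connected subset of $\Gamma_t$, being a decreasing intersection of continua. It misses $O$, because edges are open in $L_t$ and $h$ is a homeomorphism. So it is a single point of the finite set $S\cup\{\infty\}$. The same holds at $-\infty$. Thus $\Gamma_t$ is a finite graph with vertex set $S\cup\{\infty\}$.

On each sector at a point $v\in\Gamma_t$ the sign of $f-t$ is constant. By \eqref{signs}, both signs occur, and the sign changes across every radius. Hence $\deg v$ is positive and even.
\end{proof}

Denote the degree of $\infty$ in $\Gamma_t$ by $2n(t)$. A point of $L_t$ of degree greater than $2$, and hence at least $4$, is a {\it branch point}. A {\it ray} is a closed subset of $\bbR^2$ homeomorphic to $[0,\infty)$, and a {\it line} is a closed subset homeomorphic to $\bbR$. A line together with $\infty$ is a simple closed curve, so it separates the plane into exactly two components and is the boundary of both.

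\begin{defn}[cf.\ {\cite[Theorem~4.11]{R}}]\label{ufg}
An {\it unbounded finite graph} with $m$ ends is a set $K_0\cup K_1\cup\dots\cup K_m$, where $K_0$ is a compact finite tree with exactly $m$ end points, and $K_1,\dots,K_m$ are disjoint rays. Each ray starts at an end point of $K_0$ and has no other point in $K_0$.
\end{defn}

\begin{cor}\label{form}
Let $t\in\bbR$ and $k(t)=\#c(L_t)$.
\begin{itemize}
\item[(a)] The components of $L_t$ are unbounded finite graphs, with $2n(t)$ rays in all. For all large $R$, the unbounded components of $L_t\setminus B(0,R)$ are tails of these rays, one for each ray.
\item[(b)] If $L_t$ has no branch point, then it consists of $n(t)$ disjoint lines. Otherwise $1\le k(t)<n(t)$.
\item[(c)] $\#c(\bbR^2\setminus L_t)=2n(t)+1-k(t)$.
\end{itemize}
\end{cor}

\begin{proof}
Take the disc $N$ of Theorem~\ref{tame}(a) at $\infty$. Its radii, with $\infty$ removed, are $2n(t)$ disjoint rays. The compact set $F=L_t\setminus\Int(N)$ is a finite graph without simple closed curves, that is, a finite forest. The initial points of the rays have degree $1$ in $F$, and all other points of $F$ have the same degree as in $\Gamma_t$, which is at least $2$. This proves (a), for any $R$ with $F\subset B(0,R)$.

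A finite tree other than a point is either an arc, with two end points, or has a branch point and more than two end points. As the $k(t)$ trees of $F$ have $2n(t)$ end points in all, (b) follows.

In $F$ the vertices outnumber the edges by $k(t)$. The graph $\Gamma_t$ is connected, and it arises from $F$ by adding one vertex and $2n(t)$ edges. Euler's formula gives (c).
\end{proof}

\section{Number of ends and number of exceptional levels}

We can now state the theorem of \cite{R} in full. As there, we say that $f^{-1}(t)$ has $m$ {\it ends}, and write $\#e(f^{-1}(t))=m$, if $f^{-1}(t)\setminus B(0,R)$ has exactly $m$ unbounded components for all large $R$.

\begin{theorem}\label{main}
Let $f:\bbR^2\to\bbR$ satisfy \eqref{def}, and put $M(c,\Omega)=\lceil\pi\Omega(1)/c\rceil$. There are a positive integer $n\le M(c,\Omega)$ and a set $T_f\subset\bbR$ with $\card(T_f)\le n-1$ such that the following hold.
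\begin{itemize}
\item[(1)] For every $t\in\bbR$ we have $\#e(f^{-1}(t))=2n$. The unbounded components $C_{R,1},\dots,C_{R,2n}$ of $f^{-1}(t)\setminus B(0,R)$ satisfy
$$\lim_{R\to\infty}d(C_{R,i},C_{R,j})=\infty\qquad(i\ne j).$$
\item[(2)] If $t\notin T_f$, then
\begin{itemize}
\item[(a)] $\#c(f^{-1}(t))=n$;
\item[(b)] $\#c(\bbR^2\setminus f^{-1}(t))=n+1$;
\item[(c)] every component of $f^{-1}(t)$ is homeomorphic to $\bbR$, and its complement in the plane has exactly two components.
\end{itemize}
\item[(3)] If $t\in T_f$, then
\begin{itemize}
\item[(a)] $\#c(f^{-1}(t))<n$;
\item[(b)] $\#c(\bbR^2\setminus f^{-1}(t))=2n+1-\#c(f^{-1}(t))\in(n+1,2n]$;
\item[(c)] every component of $f^{-1}(t)$ is an unbounded finite graph.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{rem}
In the arXiv text of \cite{R} the interval in (3b) is printed as $(n+1,2n)$. The value $2n$ has to be allowed: for $f(x_1,x_2)=|x_1|-|x_2|$ we have $n=2$, and the level $0$ has four regions.
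\end{rem}

\begin{rem}
Our proof uses uniform continuity only through continuity and \eqref{coarse}. It also shows that the distances in (1) grow at least linearly in $R$. This strengthening is due to Maleva \cite{Ma}, who also obtained a sharper bound for $n$; see \cite[Remarks~5.2 and 5.11]{R}.
\end{rem}

After Corollary~\ref{form}, three things remain to be shown: the rays diverge, $n(t)$ is constant, and few levels have branch points. We prove them in this order.

\begin{lemma}\label{far}
If $X,Y$ are disjoint rays in $L_t$, then there is a constant $C$ such that
$$|x|\le C+(\Lambda+1)|x-y|\qquad(x\in X,\ y\in Y).$$
\end{lemma}

\begin{proof}
Call a segment a {\it bridge} if it has one end point in $X$, the other in $Y$, and no further point in $X\cup Y$. Every segment from $X$ to $Y$ contains a bridge. For a bridge $I$ put $\mu(I)=\max_I|f-t|$. We claim that any two bridges satisfy
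\begin{equation}\label{bridge}
d(I,J)\le\mu(I)+\mu(J).
\end{equation}

We may assume that $I\cap J=\emptyset$. Then $I$, $J$, an arc of $X$ and an arc of $Y$ form a simple closed curve. Let $G$ be its inside. For $z\in G$, Corollary~\ref{exit} gives $w\in\Bd(G)$ with $|f(w)-t|\ge|w-z|>0$. Since $w\notin L_t$, we have $w\in I\cup J$. Hence the closed sets
$$\{z:d(z,I)\le\mu(I)\}\quad\text{and}\quad\{z:d(z,J)\le\mu(J)\}$$
cover the connected set $\overline G$. Both meet $\overline G$, so they have a common point. This proves \eqref{bridge}.

Now fix a bridge $I$. Given $x\in X$ and $y\in Y$, take a bridge $J\subset[x,y]$. By \eqref{bridge} and \eqref{coarse},
$$d(x,I)\le|x-y|+d(I,J)\le|x-y|+\mu(I)+\Lambda(|x-y|+1).$$
As $I$ is bounded, the lemma follows.
\end{proof}

\begin{lemma}\label{constant}
The number $n=n(t)$ does not depend on $t$.
\end{lemma}

\begin{proof}
Fix $s,t$ and $r>|s-t|$. By \eqref{def}, every point of either of the sets $L_s$, $L_t$ is at distance less than $r$ from the other. Let $W_1,\dots,W_{2n(t)}$ be the open $r$-neighborhoods of the rays of $L_t$. Then $L_s\setminus\bigcup_iW_i$ is bounded, and each $L_s\cap W_i$ is unbounded. By Lemma~\ref{far}, $W_i\cap W_j$ is bounded for $i\ne j$.

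So, for large $R$, the sets $W_i$ divide $L_s\setminus B(0,R)$ into disjoint relatively open pieces. Each of the $2n(s)$ unbounded components of $L_s\setminus B(0,R)$ therefore meets exactly one $W_i$. These components cover $L_s$ except for a bounded set, so every $W_i$ meets one of them. Hence $2n(s)\ge2n(t)$, and equality follows by symmetry.
\end{proof}

\begin{lemma}\label{jump}
Let $p(t)$ be the number of upper regions of level $t$. Then $1\le p(t)\le n$. If $s<t$, then $p(s)\le p(t)$, and the inequality is strict when $L_t$ has a branch point.
\end{lemma}

\begin{proof}
Upper regions exist, and each is unbounded, so it contains one of the $n$ sectors at $\infty$ on which $f>t$. Thus $1\le p(t)\le n$.

Let $s<t$. Assign to each upper region of level $t$ the upper region of level $s$ that contains it. This map is onto, because $f$ is unbounded above on every upper region. So $p(s)\le p(t)$.

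Suppose that $v$ is a branch point of $L_t$, and take the disc $N$ of Theorem~\ref{tame}(a) at $v$. Since $\deg v\ge4$, there are two different sectors $P,P'$ at $v$ on which $f>t$. The set $P\cup\{v\}\cup P'$ is connected, so $P$ and $P'$ lie in the same upper region of level $s$. It remains to show that they lie in different regions of level $t$, for then our map is not injective.

The graph $\Gamma_t$ has no vertex of degree $1$, and $L_t$ contains no simple closed curve. So we can continue the two radii bounding $P$ along edges until they reach $\infty$. This gives a line $\ell\subset L_t$ that meets $N$ in just these two radii. The set $N\setminus\ell$ has two components, one equal to $P$ and the other containing $P'$. Since $v$ is a boundary point of both sides of $\ell$, these components lie on different sides. Thus $L_t$ separates $P$ from $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
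Let $n$ be given by Lemma~\ref{constant}, and let $T_f$ be the set of those $t$ for which $L_t$ has a branch point. If $t_1<\dots<t_m$ belong to $T_f$ and $t_0<t_1$, then Lemma~\ref{jump} gives
$$1\le p(t_0)<p(t_1)<\dots<p(t_m)\le n.$$
Hence $\card(T_f)\le n-1$. Part (1) follows from Corollary~\ref{form}(a) and Lemma~\ref{far}, which gives $d(C_{R,i},C_{R,j})\ge(R-C)/(\Lambda+1)$ for $i\neq j$, with $C$ independent of $R$. Parts (2) and (3) are Corollary~\ref{form} with $n(t)=n$. Finally, (2b) and Proposition~\ref{regions} give $n+1\le\pi\Lambda\le M(c,\Omega)$.
\end{proof}

\end{document}
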